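\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal A}\newcommand{\cP}{\mathcal P}
\newcommand{\KK}{\mathbb K}\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\NN}{\mathbb N}
\newcommand{\bU}{\mathbf U}\newcommand{\bK}{\mathbf K}
\newcommand{\bS}{\mathbf{Sh}}\newcommand{\G}{\mathfrak g}
\newcommand{\la}{\lambda}\newcommand{\vp}{\varphi}
\newcommand{\Sym}{\operatorname{Sym}}\newcommand{\CT}{\operatorname{CT}}

\begin{document}

\title[Correlation functions and integral forms]
{Correlation functions and integral forms of quantum affinizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the divided power form of the quantum affinization of a
strongly symmetrizable Kac--Moody algebra is free over $\ZZ[q,q^{-1}]$.
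This answers a question of Nakajima for all simply-laced Kac--Moody
algebras, and covers the quantum toroidal algebras of all types except
$A_1^{(1)}$. We describe the dual of the positive part by vanishing
conditions on correlation functions, and show that this duality survives
every specialization of $q$, in any characteristic. We deduce that the
positive part is defined by relations involving at most two vertices.
\end{abstract}

\maketitle

\subsection*{Introduction}

Our subject is the divided power form of the quantum affinization of a
Kac--Moody algebra $\G$. Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix
of $\G$, and $d_i$ positive integers such that $d_{ij}=d_ia_{ij}$ is
symmetric. We assume throughout that $\G$ is {\em strongly
symmetrizable}, that is
\begin{equation}\label{strong}
d_{ij}\in\{0,-\max(d_i,d_j)\}\quad\text{for } i\neq j .
\end{equation}
This holds in the simply-laced case ($a_{ij}\in\{0,-1\}$ for $i\ne j$),
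and in all finite and affine types except $A_1^{(1)}$. We call $i,j$
adjacent if $a_{ij}<0$. Put $\cA=\ZZ[q,q^{-1}]$, $\KK=\mathbb Q(q)$ and
$q_i=q^{d_i}$.

The positive part $U^+$ of the affinization is the $\KK$-algebra
generated by the coefficients of the currents
$e_i(z)=\sum_{r\in\ZZ}e_{i,r}z^{-r}$, with relations
\begin{gather*}
(z-q^{d_{ij}}w)e_i(z)e_j(w)=(q^{d_{ij}}z-w)e_j(w)e_i(z),\\
\Sym_{z_0,\ldots,z_m}\sum_{r=0}^{m+1}(-1)^r
\begin{bmatrix}m+1\\ r\end{bmatrix}_{q_i}
e_i(z_0)\cdots e_i(z_{r-1})e_j(w)e_i(z_r)\cdots e_i(z_m)=0 .
\end{gather*}
In the second line $i\neq j$ and $m=-a_{ij}$; $\Sym$ always means the
sum over permutations. Let $\bU^+$ be the $\cA$-subalgebra generated by
the divided powers $e_{i,r}^{(k)}=e_{i,r}^k/[k]_{q_i}!$. Together with
its negative analogue and a Cartan part (sect.~\ref{sect:appl}), it
generates the form $\bU$ of \cite{CP,Nak}, which is used to specialize
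$q$ to roots of unity.

Nakajima expected $\bU$ to be free over $\cA$, and left this question
open (\cite{Nak}, sect.~1.2). It is torsion-free by definition, but this
is not enough, as $\cA$ has dimension two. In finite type one can appeal
to the Drinfeld--Jimbo presentation. Functional descriptions of $\bU^+$
are known in types $A,B,C,D,G_2$ (\cite{T,HT}); for Yangians of
classical type see \cite{CHH}. These works rely on explicit root
vectors, which are not available for general $\G$.

Over $\KK$, the algebra $U^+$ is described by its correlation functions.
For $\nu\in\NN^I$, take $\nu_i$ variables of color $i$, for each $i$.
Order $I$, and let $D$ be the product of the $z-w$, where $z,w$ have
adjacent colors $i<j$. Let $Sh_\nu$ be the space of functions $f=F/D$,
where $F$ is a Laurent polynomial over $\KK$, symmetric in each color,
such that
\begin{equation}\label{wheel}
F=0\quad\text{when}\quad
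(z_0,z_1,\ldots,z_m)=(q_i^{-m}w,q_i^{2-m}w,\ldots,q_i^mw).
\end{equation}
Here the $z_a$ have color $i$, $w$ has an adjacent color $j$, and
$m=-a_{ij}$. Set $Sh=\oplus_\nu Sh_\nu$. For $z,w$ of any colors $i,j$,
put $\omega(z,w)=(z-w)/(z-q^{d_{ij}}w)$.

\begin{thm}[\cite{E,DJ,N1,N2}]\label{known}
The formula
\begin{equation}\label{corr}
\langle f,e_{i_1}(z_1)\cdots e_{i_n}(z_n)\rangle
=f(z_1,\ldots,z_n)\prod_{a<b}\omega(z_a,z_b),
\end{equation}
where $z_a$ has color $i_a$ and we expand for $z_1\gg\cdots\gg z_n$,
defines a pairing $Sh\times U^+\to\KK$ (which is zero between different
weights). This pairing is nondegenerate.
\end{thm}

The first assertion is the idea of Enriquez on which we build. By a
delta-function identity (\cite{E} for $m\leq 2$, \cite{DJ} in general),
(\ref{corr}) sends a Serre relation to a multiple of $F$ times a sum of
delta-functions supported on the loci (\ref{wheel}). Nondegeneracy is
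due to Negu\c t (\cite{N1} in the simply-laced case, \cite{N2} under
(\ref{strong})).

We will use the vanishing conditions (\ref{wheel}) to control the
reductions of $\bU^+$ at all primes of $\cA$. Let $\bS\subset Sh$ consist
of the $f$ whose numerator has the form
\begin{equation}\label{integral}
F=\Sym\Big(h\prod_{i\in I}\prod_{a<b}
\frac{z_{i,a}-q_i^2z_{i,b}}{z_{i,a}-z_{i,b}}\Big),
\end{equation}
where the $z_{i,a}$ are the variables of color $i$, $\Sym$ preserves
colors, and $h$ is a Laurent polynomial over $\cA$.

\begin{thm}\label{main}
1) $\bU^+$ is a free $\cA$-module.

2) $\bS$ and $\bU^+$ are dual lattices: $f\in Sh$ is in $\bS$ if and
only if $\langle f,\bU^+\rangle\subset\cA$, and $x\in U^+$ is in $\bU^+$
if and only if $\langle\bS,x\rangle\subset\cA$.

3) For any homomorphism from $\cA$ to a field $\kk$, the pairing between
$\bS\otimes\kk$ and $\bU^+\otimes\kk$ is nondegenerate.

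4) $\bU$ is a free $\cA$-module.
\end{thm}

For $J\subset I$, let $\bU^+_J$ be generated by the $e^{(k)}_{i,r}$ with
$i\in J$.

\begin{thm}\label{rels}
The algebra $\bU^+$ is the amalgam of its subalgebras $\bU^+_J$,
$|J|\leq2$. In other words, every relation over $\cA$ between the divided
powers follows from relations involving at most two vertices. The same
is therefore true after any specialization.
\end{thm}

Sects.~\ref{sect:op} and \ref{sect:int} set up the operations on $Sh$
and on $\bS$. In sect.~\ref{sect:van} we use (\ref{wheel}) to construct
a basis of $\bS$. Parts 1)--3) of Thm.~\ref{main} are proved in
sect.~\ref{sect:free}, and the remaining statements in
sect.~\ref{sect:appl}. We do not treat Cartan matrices violating
(\ref{strong}); in particular, we leave Nakajima's question open for
quivers with multiple edges.

\section{Operations on correlation functions}\label{sect:op}

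Both $U^+$ and $Sh$ are graded by weight and by degree. Here $e_{i,r}$
has degree $r$, and a function of degree $d$ pairs only with elements of
degree $-d$. ``Homogeneous'' will refer to both gradings. Let $\sigma$
be the automorphism $e_{i,r}\mapsto e_{i,r+1}$ of $U^+$, and $\Pi$ the
multiplication by the product of all variables. Then
$\langle\Pi f,x\rangle=\langle f,\sigma x\rangle$.

There are left and right actions of $U^+$ on $Sh$, such that
$$\langle yf,x\rangle=\langle f,xy\rangle,\qquad
\langle fy,x\rangle=\langle f,yx\rangle .$$
Indeed, single out a variable $z$ of color $i$. Then $e_{i,r}f$ is the
coefficient of $z^{-r}$ in the expansion of
$f\prod_{w\neq z}\omega(w,z)$ at $z=0$. Likewise $fe_{i,r}$ is obtained
from $f\prod_{w\ne z}\omega(z,w)$ at $z=\infty$. The numerators are
combinations of coefficients of $F$ in $z$, multiplied by symmetric
Laurent polynomials, so they satisfy (\ref{wheel}).

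In the expansion (\ref{corr}), the total degree in the last $p$
variables is bounded below, for each $p$. Hence, for fixed $f$,
\begin{equation}\label{smooth}
yf=0\quad\text{for all homogeneous $y$ of large enough degree.}
\end{equation}

The shuffle product of \cite{FO} is
$$f*g=\sum f(Z')g(Z'')\prod_{z\in Z',\,w\in Z''}\omega(z,w)^{-1},$$
where the sum is over the splittings of the variables into sets $Z',Z''$
of the appropriate weights. It preserves $Sh$. Indeed, at a point
(\ref{wheel}) the factor $\omega^{-1}$ vanishes on each consecutive pair
of the cycle $w,z_m,\ldots,z_0,w$. So a term vanishes if the cycle meets
both $Z'$ and $Z''$; otherwise it vanishes by (\ref{wheel}) for $f$ or
$g$. The map $\Pi$ is an automorphism of this product.

Say that $f$ is {\em $i$-regular} if $F$ contains no negative powers of
the variables of color $i$.

\begin{prop}\label{leibniz}
If $f$ is $i$-regular and $r\geq1$, then $e_{i,r}f=0$ and
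$e_{i,r}(f*g)=f*(e_{i,r}g)$ for all $g$.
\end{prop}

{\em Proof.} The first statement is clear. For the second, expand
$(f*g)\prod_{w\neq z}\omega(w,z)$ at $z=0$. The terms with $z\in Z'$ are
regular at $z=0$ and do not contribute. In the terms with $z\in Z''$,
the factors $\omega(w,z)$ with $w\in Z'$ cancel, and what remains gives
$f*(e_{i,r}g)$. \hfill\qed\medskip

\section{Integrality of correlation functions}\label{sect:int}

We begin with one color $i$, and put $t=q_i^2$. For $h$ in
$\cA[z_1^{\pm1},\ldots,z_k^{\pm1}]$, set
$$R(h)=\Sym\Big(h\prod_{a<b}\frac{z_a-tz_b}{z_a-z_b}\Big).$$
The $R(h)$ form an ideal $\cP_k$ in the ring of symmetric Laurent
polynomials over $\cA$. For $\mu=(\mu_1\geq\cdots\geq\mu_k)$ in $\ZZ^k$,
let $v_\mu$ be the product of the factors
$(n)_t!=\prod_{a=1}^n(1-t^a)/(1-t)$, where $n$ runs over the
multiplicities of the entries of $\mu$. Set
$$e_i[\mu]=v_\mu^{-1}e_{i,-\mu_1}\cdots e_{i,-\mu_k}.$$
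Up to a power of $q$, this is a product of divided powers.

\begin{prop}\label{onecolor}
For a symmetric Laurent polynomial $f$ over $\KK$, we have
\begin{equation}\label{HL}
f=\sum_\mu\langle f,e_i[\mu]\rangle R(z^\mu).
\end{equation}
Moreover, $\langle f,\bU^+_{\{i\}}\rangle\subset\cA$ if and only if
$f\in\cP_k$.
\end{prop}

{\em Proof.} The $P_\mu=R(z^\mu)/v_\mu$ are the Hall--Littlewood
polynomials, and form a basis. By the raising operator formula for
$Q_\mu$ and the duality between the $P_\mu$ and the $Q_\mu$ (\cite{M},
III.2 and III.4), the coefficient of $P_\mu$ in $f$ is the coefficient
of $z^\mu$ in $f\prod_{a<b}\omega(z_a,z_b)$. (Multiplication by a power
of $z_1\cdots z_k$ reduces this to the case of partitions.) This proves
(\ref{HL}), and the ``only if'' part.

For $x=e_{i,r_1}\cdots e_{i,r_k}$, put
$\check x=\Sym(z_1^{r_1}\cdots z_k^{r_k}\prod_{a<b}\omega(z_b,z_a)^{-1})$.
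Expand each $\omega$ in powers of $t$, and denote by $\CT$ the constant
term in the $z_a$. Symmetrizing and desymmetrizing, we get
$$\langle R(h),x\rangle
=\frac1{k!}\CT\Big(R(h)\,\check x\prod_{a\neq b}\omega(z_a,z_b)\Big)
=\CT\Big(h\,\check x\prod_{a<b}\omega(z_b,z_a)\Big).$$
For $x=e_{i,r}^k$ we have $\check x=(k)_t!\,(z_1\cdots z_k)^r$
(\cite{M}, III.1). The map $x\mapsto\check x$ turns products into
shuffle products with kernel $\omega(w,z)^{-1}$, and these preserve
Laurent polynomials over $\cA$. So $\check x$ has coefficients in $\cA$
when $x$ is a product of divided powers. The last constant term is then
a finite sum of elements of $\cA$. \hfill\qed\medskip

We return to arbitrary $I$. Divide the variables into an ordered
sequence of blocks $B_1,\ldots,B_n$, where $B_s$ consists of $k_s$
variables of one color $i_s$. Put
$$\gamma=D^{-1}\prod_{s<s'}\ \prod_{z\in B_s,\,w\in B_{s'}}\omega(z,w).$$
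Up to sign, $\gamma$ is a product of factors $(z-q^{d_{ij}}w)^{-1}$ and
$(z-w)/(z-q_i^2w)$. Expand $\gamma^{\pm1}$ for $B_1\gg\cdots\gg B_n$.
The components of given degree in each block are Laurent polynomials
over $\cA$, symmetric in each block. By (\ref{corr}), the pairing of $f$
with a product $x_1\cdots x_n$ of one-colored elements, of sizes
$k_1,\ldots,k_n$, is the blockwise pairing of $F\gamma$ with
$x_1\otimes\cdots\otimes x_n$. In particular,
\begin{equation}\label{blocks}
F\gamma=\sum_{\mu^1,\ldots,\mu^n}
\langle f,e_{i_1}[\mu^1]\cdots e_{i_n}[\mu^n]\rangle
\,R(z^{\mu^1})(B_1)\cdots R(z^{\mu^n})(B_n).
\end{equation}

\begin{prop}\label{dual1}
An element $f$ of $Sh$ is in $\bS$ if and only if
$\langle f,\bU^+\rangle\subset\cA$.
\end{prop}

{\em Proof.} Fix the blocks. By Prop.~\ref{onecolor}, $f$ takes values
in $\cA$ on all products $x_1\cdots x_n$ as above, with
$x_s\in\bU^+_{\{i_s\}}$, if and only if the components of $F\gamma$ lie
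in $\otimes_s\cP_{k_s}$. This is an ideal and $\gamma$ is invertible, so
the condition is equivalent to $F\in\otimes_s\cP_{k_s}$.

With one block for each color, this is the condition (\ref{integral}).
Applied to a single color, the same criterion and Prop.~\ref{onecolor}
show that $\cP_k\subset\otimes_s\cP_{k_s}$ whenever $k=\sum_sk_s$. So
(\ref{integral}) implies the condition for every choice of blocks.
\hfill\qed\medskip

It follows that $\bS$ is stable under both actions of $\bU^+$. By
(\ref{integral}), it is also stable under $*$, and under multiplication
by symmetric Laurent polynomials over $\cA$. It spans $Sh$ over $\KK$.

\section{Vanishing conditions and a basis of correlation functions}
\label{sect:van}

A {\em type} $\la$ of weight $\nu$ is a multiset of pairs $(i_s,k_s)$,
$s=1,\ldots,n$, with $k_s\geq1$ and $\sum_{i_s=i}k_s=\nu_i$. Put
$\|\la\|=\sum_sk_s^2$. Let $\vp_\la$ be the specialization of the block
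$B_s$ to the {\em string}
$$q_i^{1-k}x_s,\ q_i^{3-k}x_s,\ \ldots,\ q_i^{k-1}x_s
\qquad(i=i_s,\ k=k_s),$$
and set $\psi_\la(f)=\vp_\la(F)/\prod_s[k_s]_{q_{i_s}}!$.

On a string, only one term of $R(z^\mu)$ survives. Up to a power of $q$,
it equals $[k]_{q_i}!\,x^{|\mu|}$, where $|\mu|=\sum_a\mu_a$. So
(\ref{blocks}) gives, for any ordering of the strings,
\begin{equation}\label{strings}
\psi_\la(f)\,\vp_\la(\gamma)=\sum_{\mu^1,\ldots,\mu^n}q^{\bullet}
\langle f,e_{i_1}[\mu^1]\cdots e_{i_n}[\mu^n]\rangle\,
x_1^{|\mu^1|}\cdots x_n^{|\mu^n|},
\end{equation}
where $q^\bullet$ is a power of $q$ independent of $f$. In particular,
$\psi_\la(f)$ has coefficients in $\cA$ for $f\in\bS$.

To two strings $(i,k)$, $(j,l)$, with variables $x,x'$, we attach a
polynomial as follows.

a) If $i=j$ and $k\geq l$, take
$\prod_{r=1}^l(x'-q_i^{k-l+2r}x)(x'-q_i^{-k+l-2r}x)$.

b) If $i,j$ are adjacent, name them so that $|a_{ij}|l\leq|a_{ji}|k$,
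with $i<j$ in case of equality. Put $m=|a_{ij}|$; then $k\geq m$ by
(\ref{strong}). Take
$$\prod_{b=1}^l\prod_{c=1}^{k-m}(q_j^{2b-l-1}x'-q_i^{2c-k+m-1}x).$$
Its degree is $kl-\min(|a_{ij}|l,|a_{ji}|k)$.

c) Otherwise take $1$.

Let $g_\la$ be the product of these polynomials over all pairs of
strings. It is invariant under the group $G_\la$ of permutations of
strings with the same color and length. Let $\cA_\la$ be the ring of
$G_\la$-invariant Laurent polynomials in the $x_s$ over $\cA$.

\begin{prop}\label{upper}
Let $f\in\bS$, and assume that $\psi_{\la'}(f)=0$ for $\|\la'\|>\|\la\|$.
Then $\psi_\la(f)\in g_\la\cA_\la$.
\end{prop}

{\em Proof.} At a zero of the polynomial in a), the two strings can be
regrouped into strings of lengths $k+r$ and $l-r$. This increases
$\|\la\|$, so $\psi_\la(f)$ vanishes there. These $2l$ zeros are
distinct.

In case b), first specialize only the string of color $i$. By
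(\ref{wheel}), the result is divisible by $w-q_i^{2c-k+m-1}x$ for
$1\leq c\leq k-m$ and for every variable $w$ of color $j$. These factors
are pairwise coprime. Specializing the other variables gives the
required divisibility, with multiplicities.

Different pairs of strings give coprime polynomials, so $g_\la$ divides
$\psi_\la(f)$ over $\KK$. Each linear factor of $g_\la$ has units of
$\cA$ as coefficients, so the quotient is defined over $\cA$.
\hfill\qed\medskip

The ring $\cA_\la$ has a basis formed by the orbit sums $p$ of monomials.
Call $p$ $i$-regular if it contains no negative powers of the $x_s$ with
$i_s=i$.

\begin{prop}\label{basis}
There is an $\cA$-basis of $\bS$ consisting of homogeneous elements
$f_{\la,p}$, such that $\psi_\la(f_{\la,p})=g_\la p$, and
$\psi_{\la'}(f_{\la,p})=0$ if $\la'\neq\la$ and $\|\la'\|\geq\|\la\|$.
If $p$ is $i$-regular, so is $f_{\la,p}$.
\end{prop}

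{\em Proof.} Fix $\la$. For each $i$ and $r\geq1$, introduce a {\em row}
$(i,r)$, whose size is the number of strings of color $i$ and length
$\geq r$. Attach to it the open interval $((r-1)d_i,rd_i)$. By
(\ref{strong}), intervals of adjacent colors are nested or disjoint, and
an interval of color $j$ meets exactly $|a_{ij}|$ intervals of an
adjacent color $i$.

Distribute the variables among the rows of their color, and write
$z\prec w$ if the interval of $z$ lies entirely to the left of that of
$w$. Let $h$ be a Laurent polynomial over $\cA$, symmetric in each row.
Put
$$F_h=\sum h\prod_{\substack{z\neq w\\ \text{same row}}}(z-q_i^2w)
\prod_{\substack{z\prec w\\ \text{same color}}}\frac{z-q_i^2w}{z-w}
\prod_{\substack{z\prec w\\ \text{adjacent colors}}}(z-q^{d_{ij}}w).$$
The sum is over all distributions, and $i,j$ are the colors of $z,w$.
For a row with $k$ variables, the first product equals
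$$R\Big(z_1^{k-1}z_2^{k-2}\cdots z_{k-1}\prod_{a<b}(z_b-q_i^2z_a)\Big).$$
Hence $F_h$ has the form (\ref{integral}).

Let us check (\ref{wheel}). If a term of $F_h$ is nonzero on a string,
then successive elements of the string lie in strictly increasing rows.
So a term which is nonzero at a generic point of (\ref{wheel}) has
$z_0\prec\cdots\prec z_m$. By the last product, neither $z_0\prec w$ nor
$w\prec z_m$ holds. Then $m+1$ intervals of color $i$ meet the interval
of $w$, which is impossible. So $F_h/D\in\bS$.

Next, consider a nonzero term of $\vp_{\la'}(F_h)$. Let $X_{i,r}$ be the
set of strings of $\la'$ which meet the row $(i,r)$. Its cardinality is
the size of that row, so
$$\|\la'\|=\sum_{i,r,r'}|X_{i,r}\cap X_{i,r'}|
\leq\sum_{i,r,r'}\min(|X_{i,r}|,|X_{i,r'}|)=\|\la\|.$$
Equality forces $X_{i,1}\supset X_{i,2}\supset\cdots$. In that case
$\la'=\la$, and a string of length $k$ occupies the rows $1,\ldots,k$.

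Thus $\vp_\la(F_h)$ consists of one term. Take $h=1$. The factors
internal to the string $s$ give $[k_s]_{q_{i_s}}!$, up to a power of
$q$. The other factors are, up to units, binomials $x_s-q^cx_{s'}$ and
their inverses. For two strings of lengths $k,l$, their total degree is
$2\min(k,l)$ in case a), and $kl-\min(|a_{ij}|l,|a_{ji}|k)$ in case b).
By Prop.~\ref{upper}, $\psi_\la(F_1/D)$ is therefore $g_\la$ times a
unit of $\cA$. For general $h$, it is multiplied by the value of $h$ on
the surviving term.

Put $y_s=q_{i_s}^{1-k_s}x_s$. In that term, the row $(i,r)$ contains the
$q_i^{2r-2}y_s$, $s\in X_{i,r}$. The identity
$$\prod_{s\in X_{i,r}\setminus X_{i,r+1}}(1+uy_s)
=\prod_{s\in X_{i,r}}(1+uy_s)\Big/\prod_{s\in X_{i,r+1}}(1+uy_s)$$
shows that polynomial $h$ yield all polynomials in $\cA_\la$. We obtain
the Laurent polynomials by inverting the products of the variables in
the first rows. This can be done one color at a time, so we find
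elements $f_{\la,p}$ with the stated properties.

They are linearly independent by triangularity. They span $\bS$ by
Prop.~\ref{upper} and descending induction on $\|\la\|$, since
$\psi_\la(f)=F$ when all $k_s$ are $1$. \hfill\qed\medskip

From now on, $\kk$ is a field with a homomorphism $\cA\to\kk$, and
$S=\bS\otimes\kk$. The pairing, the actions, the product $*$ and the
maps $\psi_\la$ all extend to $S$.

\begin{prop}\label{modp}
1) No nonzero element of $S$ is orthogonal to $\bU^+$.

2) The elements of $S$ killed by all $e_{i,r}^{(k)}$, $r,k\geq1$, are the
linear combinations of the $f_{\la,p}$ with $i$-regular $p$.
\end{prop}

{\em Proof.} Let $f=\sum c_{\la,p}f_{\la,p}\neq0$, and choose $\la$
occurring in $f$ with $\|\la\|$ maximal. Then
$\psi_\la(f)=g_\la\sum_pc_{\la,p}p$. Both $g_\la$ and $\vp_\la(\gamma)$
are products of binomials with unit coefficients and their inverses, so
they remain nonzero over $\kk$. Now (\ref{strings}) gives 1).

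The $f_{\la,p}$ with $i$-regular $p$ are killed, by Prop.~\ref{leibniz}.
So suppose that none of them occurs in $f$. Then $\sum_pc_{\la,p}p$
contains a negative power of some $x_s$ of color $i$. Order the strings
so that $s=n$. As $g_\la$ and $\vp_\la(\gamma)$ have order zero at
$x_n=0$, the series (\ref{strings}) contains a negative power of $x_n$.
But if $|\mu^n|<0$, then $e_i[\mu^n]$ ends with a divided power of some
$e_{i,r}$, $r\geq1$. So $f$ is not killed by all of these.
\hfill\qed\medskip

Let $\bS[0]$ be the span of the $f_{\la,p}$ with polynomial $p$. By
Prop.~\ref{modp} for $\kk=\KK$, it consists of the elements of $\bS$
with polynomial numerator. For $N\geq0$, put $\bS[N]=\Pi^{-N}\bS[0]$.
These are direct summands of $\bS$, with union $\bS$. They are stable
under $*$ and under the right action of $\bU^+$.

The homogeneous components of $\bS[0]$ are free of finite rank. Writing
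$y^\nu u^d$ for weight $\nu$ and degree $d$, its character is
$$\chi(y,u)=\sum_\la y^{\nu(\la)}u^{\deg g_\la-\deg D}
\prod_{i,k}\prod_{a=1}^{m_{i,k}(\la)}(1-u^a)^{-1}.$$
Here $\nu(\la)$ is the weight of $\la$, and $m_{i,k}(\la)$ is the number
of its strings $(i,k)$. The character of $\bS[N]$ is $\chi(yu^{-N},u)$.

\begin{remark}
Filtrations by specializations of this kind go back to Feigin and
Stoyanovsky (\cite{FS}). The functions $F_h$ imitate the use of tensor
products of level one modules in \cite{G}. Closely related spaces of
polynomials, in the rational case, are connected with Coulomb branches
and Kac polynomials in \cite{JN,MW}. The point here is that
Prop.~\ref{modp} holds over every $\kk$.
\end{remark}

\section{Freeness of the positive part}\label{sect:free}

For $J\subset I$, let $\bK_J$ be the $\cA$-algebra generated by the
$e_{i,r}^{(k)}$ with $i\in J$ and $r\geq1$, and put $\bK=\bK_I$. Its
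homogeneous components are finitely generated $\cA$-modules, and $\bK_J$
is a sum of weight spaces of $\bK$. We have
$\bU^+=\cup_{n\geq 0}\sigma^{-n}\bK$.

Put $K_J=\bK_J\otimes\kk$. Let $K_J^+$ be its part of nonzero weight,
and $K_J^*$ its graded dual. Let $S^J\subset S$ be the subspace killed
by $K_J^+$. By Prop.~\ref{modp}, it is spanned by the $f_{\la,p}$ such
that $p$ is $i$-regular for all $i\in J$. In particular
$S^I=\bS[0]\otimes\kk$. Prop.~\ref{leibniz} gives
\begin{equation}\label{linear}
y(f*g)=f*(yg)\qquad(y\in K_J,\ f\in S^J,\ g\in S).
\end{equation}

Choose a graded projection $\pi_J:S\to S^J$. For $f\in S$, the space
$K_Jf$ is finite-dimensional by (\ref{smooth}), so we may define
$\theta_J(f)\in S^J\otimes K_J^*$ by
$$\theta_J(f)(y)=\pi_J(yf).$$
The next statement adapts the argument of Milnor and Moore for freeness
over a Hopf subalgebra (\cite{MM}).

\begin{prop}\label{cofree}
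Let $X\subset S$ be a graded subalgebra which contains $S^J$ and is
stable under the right action of $\bU^+$. Let $\bar X$ be its image in
$K_J^*$ under the pairing. Then $\theta_J$ is a graded bijection from
$X$ to $S^J\otimes\bar X$.
\end{prop}

{\em Proof.} Let $f\in X$. By Prop.~\ref{modp}, 1), every linear form on
$K_Jf$ is the pairing with some $x\in\bU^+\otimes\kk$. Since
$\langle yf,x\rangle=\langle fx,y\rangle$ and $fx\in X$, we get
$\theta_J(f)\in S^J\otimes\bar X$.

If $f\neq0$, choose a homogeneous $y\in K_J$ of maximal weight with
$yf\neq0$. Then $yf\in S^J$, so $\theta_J(f)(y)\neq0$. This proves
injectivity.

Let $f\in S^J$, and let $g\in X$ be homogeneous of weight $\mu$, with
image $\bar g$ in $\bar X$. By (\ref{linear}),
$\theta_J(f*g)(y)=\pi_J(f*(yg))$. This equals $\langle g,y\rangle f$ if
$y$ has weight $\mu$, and vanishes unless $y$ has weight $\leq\mu$. So
$\theta_J(f*g)-f\otimes\bar g$ involves only weights $<\mu$ in the
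second factor. Surjectivity follows by induction on $\mu$.
\hfill\qed\medskip

{\em Proof of Thm.~\ref{main}, 1)--3).} Apply Prop.~\ref{cofree} with
$J=I$ and $X=\bS[N]\otimes\kk$. The character of $\bar X$ is
$$\chi(yu^{-N},u)/\chi(y,u),$$
which does not depend on $\kk$.

Let $M$ be a homogeneous component of $\bK$. Pairing with a basis of the
corresponding component of $\bS[N]$ gives a map $M\to\cA^r$. By
Thm.~\ref{known}, it is injective for large $N$. Compose it with a
surjection $\cA^s\to M$. The rank of the resulting matrix over $\kk$ is
the dimension of a component of $\bar X$, so it is the same over all
residue fields of $\cA$. The cokernel of the matrix is therefore
projective. Hence
\begin{equation}\label{summand}
\text{$M$ is a direct summand of $\cA^r$, for all large $N$.}
\end{equation}
Using $\sigma$ and $\Pi$, we get the same statement for the components
of $\sigma^{-n}\bK$.

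Fix a weight and a degree, and let $M_n$ be the corresponding component
of $\sigma^{-n}\bK$. For large $N$, both $M_n$ and $M_{n+1}$ are direct
summands of the same $\cA^r$. So $M_n$ is a direct summand of $M_{n+1}$,
and $\cup_nM_n$ is a direct sum of finitely generated projective
modules. Such modules over $\ZZ[q,q^{-1}]$ are free (\cite{Sw}). This
proves 1).

Let $x\in U^+$ be homogeneous, with $\langle\bS,x\rangle\subset\cA$.
Then $x\in M_n\otimes\KK$ for some $n$, and its image lies in $\cA^r$.
So $x\in M_n$ by (\ref{summand}). With Prop.~\ref{dual1}, this proves
2). Finally, (\ref{summand}) shows that $M_n\otimes\kk\to\kk^r$ is
injective. With Prop.~\ref{modp}, 1), this proves 3).
\hfill\qed\medskip

\begin{remark}
The proof also computes the ranks. The component of $\bK$ of weight
$\nu$ and degree $d$ is free, and its rank is the coefficient of
$y^\nu u^{-d}$ in $\chi(yu^{-N},u)/\chi(y,u)$, for large $N$.
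\end{remark}

\section{Application to the whole algebra and to relations}
\label{sect:appl}

Let $U$ be the quantum affinization of $\G$ with trivial central charge.
By \cite{H}, multiplication is a bijection
$U^-\otimes U^0\otimes U^+\to U$. Here $U^-$ is presented like $U^+$,
with $q^{-1}$ in place of $q$. The algebra $U^0$ is a polynomial ring in
the modes $h_{i,r}$, $r\neq0$, over the group algebra of the Cartan
lattice. As in \cite{Nak}, we take this lattice to have a basis
containing the simple coroots. We have
$[h_{j,r},e_{i,s}]=r^{-1}[ra_{ji}]_{q_j}e_{i,r+s}$. Put
$$P_j^\pm(u)=\exp\Big(-\sum_{r>0}\frac{h_{j,\pm r}}{[r]_{q_j}}u^r\Big).$$

The form $\bU$ is generated by $\bU^+$, its analogue $\bU^-$, the Cartan
lattice and the coefficients of the $P_j^\pm$. It contains the ring
$\bU^0$ generated by these coefficients and by the Cartan part of
Lusztig's form of $U_q\G$. The latter is free over $\cA$ (\cite{L}), and
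$\bU^0$ is a polynomial ring over it. So $\bU^0$ is free.

\medskip
{\em Proof of Thm.~\ref{main}, 4).} Conjugation by $P_j^\pm(u)$
multiplies $e_i(z)$ by a product of factors $(1-q_j^cuz^{\pm1})$ or of
their inverses. On $U^+$, its coefficients are therefore adjoint to
multiplications by symmetric Laurent polynomials over $\cA$. These
preserve $\bS$, so the conjugation and its inverse preserve $\bU^+$, by
2). The same holds for $\bU^-$. Together with the usual commutation
rules for Lusztig's Cartan part, this gives $\bU^0\bU^\pm=\bU^\pm\bU^0$.

Next, we have
$$\bU^+_{\{i\}}\bU^-_{\{j\}}\subset\bU^-_{\{j\}}\bU^0\bU^+_{\{i\}}.$$
For $i\neq j$ the two subalgebras commute. For $i=j$, this is the
triangular decomposition of the restricted form of
$U_{q_i}(\widehat{\mathfrak{sl}}_2)$ (\cite{CP}, Prop.~6.1). It follows
that $\bU^-\bU^0\bU^+$ is stable under left multiplication by the
generators of $\bU$, so it equals $\bU$.

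The map $\bU^-\otimes\bU^0\otimes\bU^+\to\bU$ is thus surjective. Its
source is free by 1), and it is injective over $\KK$, so it is
bijective. \hfill\qed\medskip

{\em Proof of Thm.~\ref{rels}.} Any relation can be moved into $\bK$ by
a power of $\sigma$. So it suffices to show that the surjection
$\widetilde\bK\to\bK$ is injective, where $\widetilde\bK$ is the amalgam
of the $\bK_J$, $|J|\leq2$. The components of $\widetilde\bK$ are
finitely generated and those of $\bK$ are projective, so this can be
checked over each residue field $\kk$. We argue by induction on the
weight. Let $\xi$ be a homogeneous linear form on
$\widetilde\bK\otimes\kk$, of weight $\nu\neq0$. We must show that it
factors through $K_I$.

By (\ref{summand}), $S$ maps onto $K_J^*$ for every $J$. So
Prop.~\ref{cofree} gives bijections $\theta_J:S\to S^J\otimes K_J^*$.
They are $K_J$-linear, for the action $(y\eta)(x)=\eta(xy)$ on $K_J^*$.
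Define a $K_I$-linear map $\iota:K_I^*\to S$ by
$\iota(\eta)=\theta_I^{-1}(1\otimes\eta)$. Taking components of weight
zero, we find $\langle\iota(\eta),x\rangle=\eta(x)$ for $x\in K_I$.

Let $|J|\leq2$ and $y\in K_J^+$. The form $y\xi:x\mapsto\xi(xy)$ has
weight $<\nu$, so it belongs to $K_I^*$ by induction. Define $f_J\in S$
by
$$\theta_J(f_J)(1)=0,\qquad
\theta_J(f_J)(y)=\pi_J\iota(y\xi)\quad(y\in K_J^+).$$
For $y\in K_J^+$ and $y'\in K_J$, we have
$\theta_J(yf_J)(y')=\pi_J\iota(y'y\xi)=\theta_J(\iota(y\xi))(y')$.
Therefore
$$yf_J=\iota(y\xi)\qquad(y\in K_J^+).$$
It follows that $f_{\{i,j\}}-f_{\{i\}}\in S^{\{i\}}$, so that
$f_{\{i\}}-f_{\{j\}}\in S^{\{i\}}+S^{\{j\}}$.

By Prop.~\ref{modp}, each $S^{\{i\}}$ is spanned by a subset of the basis
$(f_{\la,p})$. For a fixed basis vector $b$, all the $f_{\{i\}}$ such
that $b\notin S^{\{i\}}$ thus have the same coefficient on $b$. Let $f$
have these common coefficients, and coefficient zero on the remaining
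basis vectors. Then $f-f_{\{i\}}\in S^{\{i\}}$ for all $i$. For
$y\in K_{\{i\}}^+$ and $x\in\widetilde\bK\otimes\kk$, we obtain
$$\langle f,xy\rangle=\langle\iota(y\xi),x\rangle=\xi(xy).$$
These products span the part of nonzero weight, so $\xi$ is the pairing
with $f$, and it factors through $K_I$. \hfill\qed\medskip

\begin{remark}
Let $\G$ be affine, not of type $A_1^{(1)}$ or $A_2^{(2)}$. Then the
subdiagrams in Thm.~\ref{rels} are of finite type. So at any root of
unity, and in any characteristic, the positive part of the restricted
quantum toroidal algebra is defined by the relations of the restricted
quantum affine algebras of types $A_1\times A_1$, $A_2$, $B_2$ and
$G_2$.
\end{remark}

\begin{thebibliography}{CHH}

\bibitem[CHH]{CHH} H. Chang, H. Hu, Y. Hu, {\em Shuffle algebra
realizations for modular Yangians}, arXiv:2603.23243; {\em Integral
forms for Yangians of classical type}, arXiv:2610.05988.

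\bibitem[CP]{CP} V. Chari, A. Pressley, {\em Quantum affine algebras at
roots of unity}, Represent. Theory 1 (1997), 280--328.

\bibitem[DJ]{DJ} J. Ding, N. Jing, {\em On a combinatorial identity},
Int. Math. Res. Not. (2000), 325--332.

\bibitem[E]{E} B. Enriquez, {\em On correlation functions of Drinfeld
currents and shuffle algebras}, Transform. Groups 5 (2000), 111--120.

\bibitem[FO]{FO} B. Feigin, A. Odesskii, {\em Vector bundles on an
elliptic curve and Sklyanin algebras}, Amer. Math. Soc. Transl. Ser. 2,
185 (1998), 65--84.

\bibitem[FS]{FS} B. Feigin, A. Stoyanovsky, {\em Functional models for
representations of current algebras and semi-infinite Schubert cells},
Funct. Anal. Appl. 28 (1994), 55--72.

\bibitem[G]{G} G. Georgiev, {\em Combinatorial constructions of modules
for infinite-dimensional Lie algebras, I. Principal subspace}, J. Pure
Appl. Algebra 112 (1996), 247--286.

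\bibitem[H]{H} D. Hernandez, {\em Representations of quantum
affinizations and fusion product}, Transform. Groups 10 (2005),
163--200.

\bibitem[HT]{HT} Y. Hu, A. Tsymbaliuk, {\em Shuffle algebras and their
integral forms: specialization map approach in types $B_n$ and $G_2$},
Int. Math. Res. Not. (2024), and its sequel for types $C_n$ and $D_n$.

\bibitem[JN]{JN} S. Jindal, A. Negu\c t, {\em The loop-nilpotent
cohomological Hall algebra}, arXiv:2607.23544.

\bibitem[L]{L} G. Lusztig, {\em Quantum groups at roots of $1$}, Geom.
Dedicata 35 (1990), 89--113.

\bibitem[M]{M} I. G. Macdonald, {\em Symmetric functions and Hall
polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem[MM]{MM} J. Milnor, J. Moore, {\em On the structure of Hopf
algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem[MW]{MW} D. Muthiah, A. Weekes, {\em Coulomb branches, quantized
zastavas, Kac polynomials, and shuffle algebras}, arXiv:2607.24711.

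\bibitem[Nak]{Nak} H. Nakajima, {\em Quiver varieties and finite
dimensional representations of quantum affine algebras}, J. Amer. Math.
Soc. 14 (2001), 145--238.

\bibitem[N1]{N1} A. Negu\c t, {\em Quantum loop groups for symmetric
Cartan matrices}, arXiv:2207.05504.

\bibitem[N2]{N2} A. Negu\c t, {\em A new new coproduct on quantum loop
algebras}, arXiv:2602.01130.

\bibitem[Sw]{Sw} R. Swan, {\em Projective modules over Laurent
polynomial rings}, Trans. Amer. Math. Soc. 237 (1978), 111--120.

\bibitem[T]{T} A. Tsymbaliuk, {\em PBWD bases and shuffle algebra
realizations for $U_v(L\mathfrak{sl}_n)$,
$U_{v_1,v_2}(L\mathfrak{sl}_n)$, $U_v(L\mathfrak{sl}(m|n))$ and their
integral forms}, Selecta Math. 27 (2021).

\end{thebibliography}

\end{document}
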